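\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\rg}{{\rm RG}}
\newcommand{\df}{{\rm def}}
\newcommand{\lc}{\langle\hspace{-.7mm}\langle}
\newcommand{\rc}{\rangle\hspace{-.7mm}\rangle}

\begin{document}

\title{Torsion groups of positive rank gradient:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Osin's theorem that, for every infinite sequence of primes $\Pi$, every group of deficiency at least $2$ has an infinite $\Pi$-graded torsion quotient of positive rank gradient. The quotient is defined by one recursive formula in a free group, and its rank gradient is estimated by one dimension count.
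\end{abstract}

\blfootnote{\textbf{Keywords.} Rank gradient, torsion group, $\Pi$-graded group, Schreier formula.}
\blfootnote{\textbf{2020 Mathematics Subject Classification.} 20F50, 20E26, 20F69.}

\section{Introduction}

The purpose of this note is to simplify the construction of residually finite torsion groups with positive rank gradient. Infinite finitely generated residually finite torsion groups go back to Golod \cite{Gol}. Examples with positive rank gradient were found independently by Osin \cite{Osi11} and Schlage-Puchta \cite{SP}.

Let $d(H)$ be the least number of generators of a group $H$. Following Lackenby \cite{Lac}, the \emph{rank gradient} of a finitely generated group $Q$ is
$$
\rg(Q)=\inf_{[Q:H]<\infty}\frac{d(H)-1}{[Q:H]}.
$$
Let $\Pi=(p_1,p_2,\ldots)$ be a sequence of primes. We say that $Q$ is \emph{$\Pi$-graded} if it has normal subgroups $Q=Q_0\ge Q_1\ge\ldots$ with trivial intersection such that each $Q_{n-1}/Q_n$ is an elementary abelian $p_n$-group, possibly trivial. For finitely generated $Q$ these factors are finite, so $Q$ is residually finite. The main theorem of \cite{Osi11} reads as follows.

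\begin{thm}[Osin]\label{main}
Let $\Pi$ be any infinite sequence of primes. Then some finitely generated infinite $\Pi$-graded torsion group has positive rank gradient.
\end{thm}

We prove it in its full quantitative form, Theorem \ref{quant} below. It has the following well-known consequence, in which the existence of a non-amenable example is originally due to Ershov \cite{Ers08}.

\begin{cor}\label{pgroup}
Given a prime $p$, one can find a finitely generated residually finite $p$-group that has positive rank gradient and is not amenable.
\end{cor}

Three approaches to Theorem \ref{main} precede ours. Osin, building on \cite{OO}, imposes one relation at a time on a finitely presented group while controlling the deficiency of a finite index subgroup. He then takes a direct limit and passes to its largest $\Pi$-graded quotient. A streamlined version of this argument, proving Golod's theorem only, is given in \cite{Osi25}. Schlage-Puchta \cite{SP} (see also \cite[Section 9]{Ers12}) treats constant sequences $\Pi$. He rewrites an infinite presentation along a chain of subgroups of index $p$, keeping track of $p$-power roots of the relators, and then passes to the largest residually finite quotient.

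The work closest to ours is that of Kionke and Schesler \cite{KS}. For pairwise distinct primes they construct $\Pi$-graded torsion groups with much stronger properties: their groups are hereditarily just-infinite and have positive first $L^2$-Betti number. They build a tower of finite semidirect products, using coprimality and Gasch\"utz's description of the relation module. Two ideas in our proof appear in \cite[Sections 4 and 5]{KS}. The first is to freeze the order of a word as soon as it passes a prescribed threshold, the reciprocals of the thresholds having a small sum. The second is to bound the cost of doing so by the size of an orbit; this count also occurs in \cite[Lemma 2.3]{OO} and \cite{Osi11}.

Our contribution is to observe that these two ideas need neither coprimality nor split extensions, and that the relators of a given group can be treated as words of threshold $1$. The construction then reduces to the single formula (\ref{rec}), which is the same for all primes and all initial presentations. It involves no presentations of subgroups, no roots of relators and no representation theory. There is also no limit group to compare with its residually finite quotient, since the finite groups in which we count are already the factors of the required series.

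\section{Preliminaries}

We write $H^p$ for the subgroup generated by the $p$th powers in a group $H$, and $\lc S\rc$ for the normal closure of a set $S$. The \emph{deficiency} $\df(G)$ of a finitely presented group $G$ is the largest value of $m-k$ for which $G$ has a presentation with $m$ generators and $k$ relators.

The one result we quote in the proof of the theorem is Schreier's formula \cite[Proposition I.3.9]{LS}: a subgroup of finite index $j$ in a free group of finite rank $m$ is free of rank $(m-1)j+1$. Presenting a finitely generated group $H$ as a quotient of a free group of rank $d(H)$, we deduce that
\begin{equation}\label{sch}
d(K)-1\le [H:K]\,(d(H)-1)
\end{equation}
for every subgroup $K$ of finite index in $H$.

The next lemma is taken from \cite[Section 2]{Osi11}, where the constant case is attributed to Ershov. We include its proof.

\begin{lem}\label{cof}
Suppose that the primes $p_1,p_2,\ldots$ are either all equal or pairwise distinct. Let $Q=Q_0$ be a torsion group, let $Q_{n+1}=[Q_n,Q_n]Q_n^{p_{n+1}}$, and assume that $\bigcap_n Q_n=\{1\}$. Then each subgroup $H$ of finite index in $Q$ contains some $Q_n$.
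\end{lem}

\begin{proof}
Replacing $H$ by its normal core, we may assume that it is normal. If $x\in Q_n$, then the finite group $\langle x\rangle$ meets $Q_l$ trivially for some $l>n$, and so $x^{p_{n+1}\cdots p_l}=1$.

If the primes are distinct, choose $n$ so that no $p_i$ with $i>n$ divides $|Q/H|$. Then every $x\in Q_n$ has order coprime to $|Q/H|$ and hence lies in $H$. If they are all equal to $p$, then $Q/H$ is a finite $p$-group. Since $[A,A]A^p\ne A$ for every non-trivial finite $p$-group $A$, the images of the $Q_n$ in $Q/H$ decrease strictly until they become trivial.
\end{proof}

\section{Torsion quotients with positive rank gradient}

Theorem \ref{main} is obtained from the next result by taking $G$ free of rank $2$ and $\e=1/2$.

\begin{thm}[{\cite[Theorem 3.1]{Osi11}}]\label{quant}
Let $G$ be a finitely presented group with $\df(G)\ge 2$, let $\Pi=(p_1,p_2,\ldots)$ be an infinite sequence of primes, and let $\e>0$. Then $G$ maps onto an infinite $\Pi$-graded torsion group $Q$ with
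$$
\rg(Q)\ge \df(G)-1-\e .
$$
\end{thm}

\begin{proof}
A group graded by a subsequence of $\Pi$ is $\Pi$-graded, as one sees by repeating terms of its series. So we may assume that the primes in $\Pi$ are all equal or pairwise distinct; this will matter only in Step 3. We may also assume that $\e<1$, so that $r=\df(G)-1-\e$ is positive.

Write $G=F/\lc R_1,\ldots,R_k\rc$, where $F$ is free of rank $m$ and $m-k=\df(G)$. Assign a \emph{threshold} $c(w)$ to every $w\in F$ as follows. Put $c(R_i)=1$, list the remaining elements of $F$ as $w_1,w_2,\ldots$, and put $c(w_i)=2^i/\e$. Thus $\sum_{w\in F}1/c(w)\le k+\e$.

Let $N_0=F$. Given a normal subgroup $N_n$ of finite index in $F$, denote by $|w|_n$ the order of $w$ modulo $N_n$, and set
\begin{equation}\label{rec}
N_{n+1}=[N_n,N_n]\,N_n^{p_{n+1}}\,\lc\, w^{|w|_n} \;:\; w\in F,\ |w|_n\ge c(w)\,\rc ,
\end{equation}
the normal closure being taken in $F$. Then $N_{n+1}$ is normal in $F$ and is contained in $N_n$. The factor $N_n/N_{n+1}$ is an elementary abelian $p_{n+1}$-group, and it is finite because $N_n$ is finitely generated. Put
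$$
N=\bigcap_n N_n,\qquad Q=F/N,\qquad Q_n=N_n/N .
$$
The series $(Q_n)$ shows that $Q$ is $\Pi$-graded.

\medskip
{\it Step 1. $Q$ is a torsion quotient of $G$.} For each $w\in F$ the sequence $|w|_0,|w|_1,\ldots$ is non-decreasing. If $|w|_n\ge c(w)$, then $w^{|w|_n}\in N_{n+1}$ by (\ref{rec}), so $|w|_{n+1}=|w|_n$. Thus the sequence either stays below $c(w)$ or is constant from the moment it reaches $c(w)$. In both cases it has a final value $l$, and $w^l\in N$. Hence $Q$ is torsion, and
\begin{equation}\label{frozen}
w^{|w|_n}\in N\quad\mbox{whenever}\quad |w|_n\ge c(w).
\end{equation}
Since $|R_i|_0=1=c(R_i)$, we get $R_i\in N$, so $Q$ is a quotient of $G$.

\medskip
{\it Step 2. The factors $Q_n/Q_{n+1}$ are large.} Fix $n$ and let $j=[F:N_n]=[Q:Q_n]$. By Schreier's formula,
$$
V=N_n\big/[N_n,N_n]N_n^{p_{n+1}}
$$
is a vector space of dimension $(m-1)j+1$ over $\mathbb F_{p_{n+1}}$. The group $F/N_n$ acts on $V$ by conjugation. By (\ref{rec}), $Q_n/Q_{n+1}\cong N_n/N_{n+1}$ is the quotient of $V$ by the span of the orbits of the vectors represented by $w^{|w|_n}$, where $|w|_n\ge c(w)$. Such a vector is fixed by $wN_n$, an element of order at least $c(w)$, so its orbit has at most $j/c(w)$ elements. Therefore
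\begin{equation}\label{dim}
d(Q_n)\ge \dim Q_n/Q_{n+1}\ge (m-1)j+1-\sum_{w\in F}\frac{j}{c(w)}\ge r\,[Q:Q_n]+1 .
\end{equation}
In particular, $Q_{n+1}\ne Q_n$ for all $n$, and $Q$ is infinite.

\medskip
{\it Step 3. $\rg(Q)\ge r$.} By (\ref{frozen}), the last factor in (\ref{rec}) lies in $N$, so $Q_{n+1}=[Q_n,Q_n]Q_n^{p_{n+1}}$. By Lemma \ref{cof}, any subgroup $H$ of finite index in $Q$ contains some $Q_n$. Now (\ref{sch}) and (\ref{dim}) give
$$
\frac{d(H)-1}{[Q:H]}\ge\frac{d(Q_n)-1}{[Q:Q_n]}\ge r. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{pgroup}]
Let $Q$ be given by Theorem \ref{main} for $\Pi=(p,p,\ldots)$. It is torsion and residually a finite $p$-group, so it is a $p$-group. By a theorem of Ab\'ert, Jaikin-Zapirain and Nikolov \cite{AJN}, if a finitely generated infinite group $A$ is amenable, then $(d(A_n)-1)/[A:A_n]\to 0$ for every descending chain of finite index normal subgroups $A_n$ with trivial intersection. Since $\rg(Q)>0$, the group $Q$ is not amenable.
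\end{proof}

\end{document}
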